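# A short proof of the matrix subadditivity inequality for concave functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2007 Bourin and Uchiyama showed that
$$\|f(A+B)\|\le\|f(A)+f(B)\|$$
for positive semidefinite matrices $A,B$, every non-negative concave function $f$ on $[0,\infty)$ and every symmetric norm. We deduce this in a few lines from the classical trace inequality of Rotfel'd, which in turn follows from the scalar Jensen inequality. The idea is to compare $f$ with a single line through the origin. Neither operator concavity nor any approximation is needed. The same argument gives Kosem's inequality for convex functions and the Bourin–Lee inequality for sums of expansive congruences.

Mathematics Subject Classification: 15A60, 47A30

## 1. The subadditivity theorem

Matrices are complex and, unless otherwise stated, of size $n\times n$. The notation $A\ge0$ means that $A$ is positive semidefinite, and its eigenvalues are then written $\lambda_1(A)\ge\dots\ge\lambda_n(A)$. A norm is called symmetric if it is unchanged under left and right multiplication by unitaries. This note gives a short proof of the following theorem of Bourin and Uchiyama [6].

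**Theorem 1.1.** *If $f:[0,\infty)\to[0,\infty)$ is concave and $A,B\ge0$, then every symmetric norm satisfies*
$$\|f(A+B)\|\le\|f(A)+f(B)\|.$$

The trace norm case goes back to Rotfel'd [8]. Ando and Zhan [1] treated all symmetric norms for operator concave $f$, and Uchiyama [9] simplified their argument. Starting from the Ando–Zhan theorem, Kosem [7] obtained the convex counterpart.

**Theorem 1.2.** *If $g:[0,\infty)\to[0,\infty)$ is convex, $g(0)=0$ and $A,B\ge0$, then every symmetric norm satisfies*
$$\|g(A)+g(B)\|\le\|g(A+B)\|.$$

The proof of Theorem 1.1 in [6] begins with the operator concave case and passes to inverse functions. It approximates the angle functions $\max\{t-a,0\}$ by such inverses, obtains Theorem 1.2 by a second approximation, and then returns to concave functions.

The closest earlier work, and the simplest proof we know of, is that of Audenaert and Aujla [2], who avoid operator concavity. They approximate $f$ by combinations of angle functions and prove a majorization between diagonal entries in an eigenbasis of $A+B$. For this they rewrite the majorization as a two-parameter family of inequalities, show convexity in one parameter, and check the two endpoints. One endpoint is Rotfel'd's inequality for an angle function.

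Our proof also rests on Rotfel'd's inequality, but reaches it in one step, working with $f$ itself. Section 2 proves that inequality and then both theorems. Section 3 applies the same step to sums of congruences.

## 2. Proofs of Theorems 1.1 and 1.2

For $X\ge0$, let $\|X\|_k=\lambda_1(X)+\dots+\lambda_k(X)$ be the Ky Fan $k$-norm. We use two textbook facts due to Ky Fan; see [3]. First, if $X,Y\ge0$ and $\|X\|_k\le\|Y\|_k$ for $k=1,\dots,n$, then $\|X\|\le\|Y\|$ for all symmetric norms. Second, $\|X\|_k$ is the maximum of $\operatorname{Tr}EX$ over the orthogonal projections $E$ of rank $k$. Hence, for $X,Y,R\ge0$,
$$X\le Y+R\quad\Longrightarrow\quad\|X\|_k\le\|Y\|_k+\operatorname{Tr}R.\tag{1}$$

Here is Rotfel'd's inequality in its convex form, with a standard proof.

**Lemma 2.1.** *If $h:[0,\infty)\to\mathbb R$ is convex, $h(0)=0$ and $A,B\ge0$, then*
$$\operatorname{Tr}h(A)+\operatorname{Tr}h(B)\le\operatorname{Tr}h(A+B).$$

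**Proof.** Let $X$ be a rectangular matrix with columns $x_i$, and put $G=X^*X$. The spectral theorem and the scalar Jensen inequality give $h(G_{ii})\le h(G)_{ii}$. Since $h(0)=0$, and $G$ and $XX^*$ have the same non-zero eigenvalues with multiplicities,
$$\sum_i h(x_i^*x_i)\le\operatorname{Tr}h(G)=\operatorname{Tr}h(XX^*).\tag{2}$$
Take as columns the $2n$ vectors $\sqrt{\lambda_j(A)}\,u_j$ and $\sqrt{\lambda_j(B)}\,v_j$, where $(u_j)$ and $(v_j)$ are corresponding orthonormal eigenbases of $A$ and $B$. Then $XX^*=A+B$, and (2) is the claim. $\square$

**Proof of Theorem 1.1.** Since $f$ is concave and non-negative, $f(t)$ is non-decreasing and $f(t)/t$ is non-increasing. Put $S=A+B$ and $s_j=\lambda_j(S)$, so that $\lambda_j(f(S))=f(s_j)$. We must show that
$$\|f(S)\|_k\le\|f(A)+f(B)\|_k,\qquad k=1,\dots,n.\tag{3}$$

If $s_k>0$, set
$$c=\frac{f(s_k)}{s_k},\qquad h(t)=\max\{ct-f(t),\,0\}.$$
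The function $h$ is convex, being a maximum of two convex functions. It vanishes on $[0,s_k]$ and equals $ct-f(t)$ on $[s_k,\infty)$. Therefore
$$\operatorname{Tr}h(S)=c\|S\|_k-\|f(S)\|_k.\tag{4}$$
Applying $ct\le f(t)+h(t)$ to $A$ and to $B$, and adding, we get
$$cS\le f(A)+f(B)+h(A)+h(B).$$
By (1) and Lemma 2.1,
$$c\|S\|_k\le\|f(A)+f(B)\|_k+\operatorname{Tr}h(S).$$
In view of (4), this is (3).

If $s_k=0$, then $\lambda_k(f(S))=f(0)\le\lambda_k(f(A)+f(B))$, because $f(A)+f(B)\ge f(0)I$. So (3) for $k$ follows from (3) for $k-1$, the case $k=0$ being trivial. $\square$

The convex theorem has a parallel and independent proof.

**Proof of Theorem 1.2.** Now both $g(t)$ and $g(t)/t$ are non-decreasing. With $S$ and $s_j$ as above, fix $k$. Let $c=g(s_k)/s_k$ if $s_k>0$, and $c=0$ otherwise. The convex function $h(t)=\max\{g(t)-ct,\,0\}$ vanishes on $[0,s_k]$ and equals $g(t)-ct$ on $[s_k,\infty)$. Since $g(A)+g(B)\le cS+h(A)+h(B)$, inequality (1) and Lemma 2.1 give
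$$\|g(A)+g(B)\|_k\le c\|S\|_k+\operatorname{Tr}h(S)=\|g(S)\|_k.\qquad\square$$

Writing a concave function as a linear function minus a convex one is a step of [6], where it is traced to [4]. There the convex part has to be estimated in the Ky Fan $k$-norm, which requires Theorem 1.2. The new point here is to choose the line that meets the graph of $f$ at $s_k$, and to keep only the positive part of the difference. Then $h(S)$ has rank less than $k$, so its $k$-norm equals its trace, and Lemma 2.1 is enough. For $k=1$ we even have $h(A)=h(B)=h(S)=0$; a very short proof of this operator norm case was already given by Kosem [7].

The arguments of [2] and [6] yield slightly more than (3), namely
$$\operatorname{Tr}Ef(A+B)\le\operatorname{Tr}E\bigl(f(A)+f(B)\bigr),$$
where $E$ projects onto the span of orthonormal eigenvectors of $A+B$ for $s_1,\dots,s_k$. The proof above gives this too, on replacing $\|X\|_k$ by $\operatorname{Tr}EX$.

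## 3. Inequalities for sums of congruences

A matrix $Z$ is expansive if $Z^*Z\ge I$, or equivalently $ZZ^*\ge I$. Bourin and Lee [5] found the following common extension of Theorem 1.1 and the main result of [4]. With all $Z_i=I$, it is Theorem 1.1 for any number of summands.

**Theorem 3.1.** *Let $A_1,\dots,A_m\ge0$, let $Z_1,\dots,Z_m$ be expansive, and let $f:[0,\infty)\to[0,\infty)$ be concave. Then every symmetric norm satisfies*
$$\Bigl\|f\Bigl(\sum_i Z_i^*A_iZ_i\Bigr)\Bigr\|\le\Bigl\|\sum_i Z_i^*f(A_i)Z_i\Bigr\|.$$

**Proof.** Put $S=\sum_i Z_i^*A_iZ_i$, $T=\sum_i Z_i^*f(A_i)Z_i$ and $s_j=\lambda_j(S)$. Since $T\ge f(0)I$, it suffices, as before, to prove $\|f(S)\|_k\le\|T\|_k$ when $s_k>0$. Define $c$ and $h$ as in the proof of Theorem 1.1. Then (4) holds, and
$$cS\le T+R,\qquad\text{where }R=\sum_i Z_i^*h(A_i)Z_i\ge0.$$
By (1) and (4), it remains to check that $\operatorname{Tr}R\le\operatorname{Tr}h(S)$.

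Take spectral decompositions $A_i=\sum_j a_{ij}u_{ij}u_{ij}^*$ with unit vectors $u_{ij}$, and put $z_{ij}=u_{ij}^*Z_iZ_i^*u_{ij}\ge1$. Convexity and $h(0)=0$ give $z\,h(a)\le h(za)$ for $z\ge1$ and $a\ge0$. The matrix $X$ with columns $\sqrt{a_{ij}}\,Z_i^*u_{ij}$ satisfies $XX^*=S$, so (2) yields
$$\operatorname{Tr}R=\sum_{i,j}z_{ij}\,h(a_{ij})\le\sum_{i,j}h(z_{ij}a_{ij})\le\operatorname{Tr}h(S).\qquad\square$$
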